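\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=27mm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}
\def\<{\langle}
\def\>{\rangle}
\newcommand{\K}{\mathbb{K}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cV}{\mathcal{V}}

\begin{document}
\title{\bf The varieties of the second row of the Freudenthal--Tits Magic Square without the tangent axiom}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\footnotesize \texttt{Keywords:} Severi variety, Veronese variety, Mazzocca--Melone axioms, parapolar space.\\ \texttt{MSC Code:} 51E24, 51A45}

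\begin{abstract}
The varieties of the second row of the Freudenthal--Tits Magic Square, together with four smaller ones, are characterized by the three Mazzocca--Melone axioms for a point set covered by $d$-dimensional quadrics. We show that the third axiom, which bounds the tangent spaces, follows from the other two whenever the ambient space has dimension at most $3d+2$, the dimension occurring in Zak's theorem. The quadrics may have arbitrary and varying Witt index. The result holds over all infinite fields and, for each $d$, over all but finitely many finite fields. Some bound on the dimension is necessary: over an infinite field, every non-degenerate quadric occurs in a set satisfying the first two axioms in dimension $4d+3$.
\end{abstract}

\section{Introduction}
\subsection{General context of the results}
Zak \cite{Zak} proved that there are four complex Severi varieties. They have dimension $2d$ and lie in $\PP^{3d+2}$, with $d=1,2,4,8$, and they make up the second row of the Freudenthal--Tits Magic Square. Schillewaert and Van Maldeghem \cite{SV} characterized their analogues over arbitrary fields by three axioms modelled on those of Mazzocca and Melone \cite{MM}. The first says that any two points lie on a $d$-dimensional quadric. The second says that the spans of two such quadrics meet inside the point set. The third says that all tangent spaces have dimension at most $2d$.

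The quadrics in \cite{SV} are split. Quadrics of Witt index $1$ were treated in \cite{KSV}. De Schepper, Schillewaert and Van Maldeghem \cite{DSV} then settled the conjecture made in \cite{SV} by allowing arbitrary non-degenerate quadrics.

\subsection{The role of the third axiom}
The third axiom takes the place of two of Zak's hypotheses, smoothness and the dimension of the variety. It has been exchanged for a local condition on tangent spaces \cite{Imb}, and for the requirement that any two quadrics meet \cite{DV,HM}. We ask whether it can be omitted, and the answer has two parts.
\begin{itemize}
\item \textbf{Small ambient dimension.} In $\PP^N$ with $N\le 3d+2$ the first two axioms imply the third, provided the field is not too small. No algebraicity, smoothness or size is assumed of the point set.
\item \textbf{Large ambient dimension.} For $N\ge 4d+3$ the first two axioms admit a free construction over every infinite field. They then restrict neither $d$ nor the quadrics.
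\end{itemize}
The earlier results of the first kind known to us concern small $d$. Conics in $\PP^5$ are studied in \cite{LG}, and hyperbolic quadrics with $d=2$ and $N\le7$ are handled as residues in \cite{SV}.

\section{Pre-Mazzocca--Melone sets}
\subsection{The axioms}
Let $\K$ be a field and $\PP^N(\K)=\PP(V)$. A \emph{non-degenerate quadric} is the non-empty null set of a quadratic form having no non-zero singular vector in the radical of its bilinear form. Fix $d\ge1$. Let $X$ be a point set spanning $\PP(V)$, and let $\Xi$ be a family of at least two $(d+1)$-spaces, each meeting $X$ in a non-degenerate quadric. The members of $\Xi$ are called \emph{symps}. We say that a symp \emph{has lines}, or \emph{has planes}, if its quadric does. Consider the following axioms.
\begin{itemize}
\item[(MM1)] Any two points of $X$ lie in a symp.
\item[(MM2)] The intersection of two distinct symps is contained in $X$.
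\item[(MM3)] For each $x\in X$, the tangent spaces $T_x(D)$ to the quadrics $X\cap D$, with $x\in D\in\Xi$, span a space $T_x$ of dimension at most $2d$.
\end{itemize}
Extending the terminology of \cite{SV}, we call $(X,\Xi)$ a \emph{pre-Mazzocca--Melone set of type $d$} if (MM1) and (MM2) hold.

\subsection{Examples and known characterizations}
We use two results from the literature.

\begin{theorem}[\cite{DSV}; see \cite{SV} for split quadrics]\label{known}
A pre-Mazzocca--Melone set of type $d$ satisfies {\rm(MM3)} if and only if it is projectively equivalent to one of the following:
\begin{itemize}
\item the Veronese variety $\cV_2(\K,\mathbb A)$ of the projective plane over a quadratic alternative division algebra $\mathbb A$ of dimension $d$ over $\K$, with $N=3d+2$;
\item a Segre variety $\cS_{1,2}(\K)$, $\cS_{1,3}(\K)$ or $\cS_{2,2}(\K)$, with $d=2$ and $N=5,7,8$;
\item a line Grassmannian $\cG_{4,1}(\K)$ or $\cG_{5,1}(\K)$, with $d=4$ and $N=9,14$;
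\item the half-spin variety $\cD_{5,5}(\K)$, with $d=6$ and $N=15$;
\item the variety $\cE_{6,1}(\K)$, with $d=8$ and $N=26$.
\end{itemize}
\end{theorem}

An \emph{imbrex geometry} is a strong parapolar space of diameter $2$, without infinite chains of singular subspaces, with the following property. If $x$ is collinear with no point of a line $yy'$, then the symps through $x,y$ and through $x,y'$ meet in a maximal singular subspace of both.

\begin{theorem}[\cite{Imb}, Sections 3 and 4]\label{imbrex}
An imbrex geometry whose symps have rank at least $3$ is the line Grassmannian of a projective space, a half-spin geometry $\mathsf D_{5,5}$ or a geometry $\mathsf E_{6,1}$. If the symps have rank $2$ and the singular subspaces are projective spaces, then the symps are grids, and the points and maximal singular subspaces form a grid.
\end{theorem}

\section{Main results}
\textbf{Main Result 1.} \emph{For every $d\ge1$ there is a number $n(d)$ with the following property. If $\K$ is infinite or has more than $n(d)$ elements, then every pre-Mazzocca--Melone set of type $d$ in $\PP^N(\K)$ with $N\le 3d+2$ satisfies {\rm(MM3)}. Hence it is one of the varieties of Theorem~\ref{known}.}

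\medskip\noindent
\textbf{Main Result 2.} \emph{Let $\K$ be infinite, let $Q$ be a non-degenerate quadric in $\PP^{d+1}(\K)$, and let $N\ge4d+3$ be an integer. Then there is a pre-Mazzocca--Melone set of type $d$ spanning $\PP^N(\K)$ all of whose quadrics are projectively equivalent to $Q$.}

\medskip
Applying Main Result 1 to residues weakens (MM3) itself, with no assumption on $N$. The next statement covers split quadrics for all $d\ge4$, where $3d-3>2d$.

\medskip\noindent
\textbf{Main Corollary.} \emph{Let $(X,\Xi)$ be a pre-Mazzocca--Melone set of type $d$ all of whose symps have planes, over a field that is infinite or has more than $n(d-2)$ elements. If $\dim T_x\le 3d-3$ for all $x\in X$, then $X$ is $\cG_{4,1}(\K)$, $\cG_{5,1}(\K)$, $\cD_{5,5}(\K)$ or $\cE_{6,1}(\K)$.}

\begin{rem}
The variety $\cS_{1,4}(\K)$ satisfies (MM1) and (MM2) with $d=2$ and $N=3d+3$. The variety $\cG_{6,1}(\K)$ satisfies them with $d=4$ and $\dim T_x=3d-2$. So neither bound can be raised for all $d$. Some finite fields must be excluded, since $\PP^5(\mathbb F_2)$ contains an extra example with $d=1$, see \cite{DV}. We obtain no explicit value of $n(d)$, and we do not decide what happens for general $d$ when $3d+3\le N\le 4d+2$.
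\end{rem}

Section~\ref{prelim} collects elementary facts. In Section~\ref{line} we show that no point outside a symp with lines is collinear with exactly one of its points. Section~\ref{point} proves (MM3) when two symps meet in a single point, and Section~\ref{rest} treats the remaining case. Main Result 2 is proved in Section~\ref{free}.

\section{General preliminary results}\label{prelim}
Until Subsection~\ref{end}, $\K$ is infinite and $V$ is finite-dimensional. In Sections~\ref{prelim} and~\ref{line} we assume only (MM2) and
\begin{itemize}
\item[(MM1$'$)] any two points of $X$ lie in a symp or on a line contained in $X$.
\end{itemize}
Points of $X$ are represented by non-zero vectors, and a \emph{point} of a subspace of $V$ means a point of $X$ in it. From now on $\dim$ denotes vector dimension, except for $T_x$. A symp $D$ carries a quadratic form $q=q_D$ with bilinear form $f=f_D$. A subspace contained in $X$ is \emph{singular}. Two points $u,v$ are \emph{collinear}, written $u\perp v$, if $\<u,v\>$ is singular. ``Almost all'' means all but finitely many, and ``general'' refers to the Zariski topology.

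The first lemma is essentially the Quadrangle Lemma of \cite{SV} with its consequences.

\begin{lemma}\label{basic}
Let $u,v$ be points and $D$ a symp.
\begin{itemize}
\item[\rm(i)] If $u\not\perp v$, then $u+v\notin X$, and $u+v$ lies in a unique symp $[u,v]$. This symp contains $u$, $v$ and any two points with sum $u+v$.
\item[\rm(ii)] If $u\not\perp v$, then $[u,v]$ contains every point collinear with both $u$ and $v$.
\item[\rm(iii)] Pairwise collinear points span a singular subspace. If $u\notin D$, the points of $D$ collinear with $u$ form a singular subspace, called the \emph{foot} of $u$ in $D$.
\item[\rm(iv)] If $u,v\notin D$ and $0\ne u-v\in D$, then $u\perp v$, and $u$ and $v$ have the same foot, which contains $u-v$.
\item[\rm(v)] If a symp $B$ meets $D$ only in the point $x$, and $u\in B$ is not collinear with $x$, then the foot of $u$ in $D$ has at most one point.
\end{itemize}
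\end{lemma}
\begin{proof}
Part (i) is immediate from the axioms, and (ii) follows from $u+v=(u+z)+(v-z)$. If $u,y,y'$ are pairwise collinear and $u\not\perp y+y'$, then all of them lie in $[u,y+y']$, where orthogonality is linear. This is absurd, and together with (ii) it gives (iii). Part (iv) follows from (i) and (iii). In (v), a line in the foot would contain a point collinear with $x$. That point would lie in $B\cap D$ by (ii), and it differs from $x$.
\end{proof}

A point $u\notin D$ is \emph{far} from $D$ if its foot is empty, and \emph{simple} for $D$ if its foot is one point. By (iv), a far point is the only point of $X$ with its image in $\PP(V/D)$.

\begin{lemma}\label{curve}
Suppose that $v_0+tv_1+t^2v_2\in X$ for infinitely many $t$. Then all these vectors, and $v_2$, lie in $X\cup\{0\}$. If two of them are non-collinear, the curve is a non-degenerate conic in a symp, and $v_1$ is orthogonal to $v_0$ and $v_2$.
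\end{lemma}
\begin{proof}
If $v_0,v_1,v_2$ are dependent, their span is singular, since a line with three points in $X$ is singular. Otherwise take four points of the curve in $X$. By Lemma~\ref{basic}, their plane is singular or lies in a symp. In the second case the quadratic form vanishes identically along the curve.
\end{proof}

A non-degenerate conic $C$ of a symp \emph{lifts} a line $\lambda$ of $\PP(V/D)$ if its plane meets $D$ in a single point $p$ of $C$ and projects onto $\lambda$. Then $C\setminus\{p\}$ projects bijectively onto $\lambda$ minus one point, the \emph{pole}. If $\lambda$ is parametrized linearly by $s$, with pole $s_0$, the corresponding vectors of $C$ have the form $C(s)=c_0+sc_1+p/(s-s_0)$. The next lemma produces cubic scrolls.

\begin{lemma}\label{scroll}
Let $C\ne C'$ lift the same line and have a common point outside $D$. Then almost all lines $\<C(s),C'(s)\>$ are singular, and $C(s)-C'(s)$ is proportional to $e(s)$, where $e$ is a curve of degree at most $2$ in $X\cap D$. If two of these differences are non-collinear, then $e$ is a non-degenerate conic, and some singular line meets almost all lines $\<C(s),C'(s)\>$.
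\end{lemma}
\begin{proof}
Choose the parameter so that the poles $s_0,s_0'$ and the common point $s_1$ are finite. The polynomial $(s-s_0)(s-s_0')(C(s)-C'(s))$ has degree at most $3$ and vanishes at $s_1$. Divide it by $s-s_1$ to obtain $e$, and apply Lemmas~\ref{basic}(iv) and~\ref{curve}. If $e$ is a non-degenerate conic, it is not divisible by $s-s_0$. So $s_0\neq s_0'$, and $e(s_0)$ is a non-zero multiple of $p$. For a suitable scalar $\kappa$, the curve $C(s)-\kappa e(s)/(s-s_0)$ is then the required line.
\end{proof}

\section{Symps meeting in a line}\label{line}
Let $D$ and $E$ be symps whose intersection is a line $R$. Fix a non-zero alternating form $\wedge$ on $R$, and define surjective linear maps $\sigma:D\to R$ and $\tau:E\to R$ by
\[f_D(\alpha,r)=\sigma(\alpha)\wedge r,\qquad f_E(\beta,r)=\tau(\beta)\wedge r\qquad(r\in R).\]
If $\sigma(\alpha)\ne0$, the singular vectors in $\alpha+R$ span a singular line meeting $R$ in $\sigma(\alpha)$. We call this line the \emph{branch} of $\alpha$, and $\sigma(\alpha)$ its \emph{base}. The same terms apply in $E$. A branch of $D$ and a branch of $E$ are \emph{partners} if they span a singular plane.

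Let $a\in D$ be a point with $\sigma(a)\neq0$, and let $r\in R$ be a point other than $\sigma(a)$. A point of the foot of $a$ in $E$ that is collinear with $r$ lies in $[a,r]=D$, so it is $\sigma(a)$. Hence this foot is either $\sigma(a)$ or a partner of the branch of $a$. In particular a branch has at most one partner, and partners have the same base.

If $\sigma(\alpha)$ and $\tau(\beta)$ are independent, the equations $q_D(\alpha+r)=q_E(\beta-r)=0$ are linear in $r\in R$ and have a unique solution. Thus
\begin{equation}\label{cover}
\alpha+\beta=a+b\quad\text{with non-collinear points } a\in\alpha+R,\ b\in\beta+R .
\end{equation}

\begin{lemma}\label{hyper}
If some branch of $E$ has no partner, then all branches with partners lie in hyperplanes $D_0\subset D$ and $E_0\subset E$ containing $R$.
\end{lemma}
\begin{proof}
If all branches with partners have the same base, take the tangent hyperplanes at that base. Otherwise let $P\subseteq D/R\oplus E/R$ consist of the pairs $(a,b)$ whose branches are partners and which satisfy $\sigma(a)=\tau(b)$.

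Let $(a,b),(a',b')\in P$ have different bases. Choose singular representatives with $a\perp a'$ and $b\perp b'$. All four lie in $[a,b']$, so $a+a'$ is collinear with a point of the line $bb'$. Comparing bases, this point is $b+b'$. So the sum of the two pairs lies in $P$, and every point of $R$ occurs as a base.

Now consider a sum $p_1+\dots+p_k$ of elements of $P$ on which $\sigma\ne0$. Choose $p_0\in P$ whose base differs from those of all $p_i$ and of the sum. Start from a general multiple of $p_0$, add the $p_i$ one at a time, and subtract that multiple again. Each step combines different bases, so the sum lies in $P$. Therefore $\<P\>$ does not project onto $E/R$. The projection is injective, since otherwise some branch would have two partners. Hence $\dim\<P\><d$, and the lemma follows.
\end{proof}

\subsection{Grids and hyperbolas}
A \emph{grid} of $D$ is a subspace $G\supset R$ such that $\sigma:G/R\to R$ is bijective. It meets $X$ in a hyperbolic quadric. One regulus consists of branches, and we call the lines of the other regulus \emph{rows}.

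Let $G\subseteq D$ and $G'\subseteq E$ be grids, let $w\in V\setminus(D+E)$, and put $\cF=X\cap(w+G+G')$. For $v=\lambda w+\alpha+\beta$ write $\sigma(v)=\sigma(\alpha)$, $\tau(v)=\tau(\beta)$ and $\Delta(v)=\sigma(v)\wedge\tau(v)$. A \emph{hyperbola} with \emph{centre} $v_0$ is a subset
\[c=\{v_0+sa+tb: st=\kappa\}\]
of $\cF$, where the \emph{asymptotes} $a\in G\setminus R$ and $b\in G'\setminus R$ are points with different bases. It is \emph{degenerate} if $\kappa=0$. Its images under $\sigma$ and $\tau$ span affine lines, denoted by $\sigma(c)$ and $\tau(c)$.

\begin{prop}\label{key}
Suppose that $\cF$ contains a hyperbola $c$ as above and a point $u$ with $\sigma(u-v_0)\notin\K\sigma(a)$ and $\tau(u-v_0)\notin\K\tau(b)$. If $\kappa\neq0$, suppose also that $\sigma(u-v_0)\notin\K\tau(b)$. Then some branch of $G$ has a partner in $G'$.
\end{prop}
\begin{proof}
Suppose not. Call an affine line contained in $\cF$ a $D$-line, an $E$-line or an $R$-line if its direction lies in $G\setminus R$, in $G'\setminus R$ or in $R$, respectively. For distinct $v,v'\in\cF$, Lemma~\ref{basic} and \eqref{cover} give the following.
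\begin{itemize}
\item[(a)] If $\Delta(v'-v)\ne0$, then $v'-v=a'+b'$ as in \eqref{cover}, and $v,v'$ lie on a hyperbola with asymptotes $a',b'$. It is degenerate exactly when $v\perp a'$ and $v'\perp b'$, or $v\perp b'$ and $v'\perp a'$.
\item[(b)] If $\sigma(v)=\sigma(v')$, then $v,v'$ lie on an $E$-line or an $R$-line. If $\tau(v)=\tau(v')$, they lie on a $D$-line or an $R$-line.
\item[(c)] If $v'-v=a'+b'$ with points $a'\in G\setminus R$ and $b'\in G'\setminus R$ having the same base, then $[a',b']$ contains $v$ and the branch of $a'$. So $v$ is collinear with a point of that branch.
\end{itemize}

\textbf{Step 1.} \emph{Two $E$-lines with different values of $\sigma$ do not have distinct directions on one row.}
Otherwise their $\tau$-images meet, so by (b) a $D$-line joins them. These three lines and the row form a quadrangle, which lies in a symp or in a singular subspace. The direction of the $D$-line is then collinear with a point of the row, and we have partners.

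\textbf{Step 2.} \emph{No point of $\cF$ is collinear with two points of $G'\setminus R$ having different bases. The same holds for $G$.}
Otherwise $v_1+M\subseteq\cF$ for some $v_1$ and some row $M\neq R$ of $G'$. Take $v'\in\cF$ with $r=\sigma(v'-v_1)\neq0$. By (b) there is $v\in v_1+M$ such that $a'=v'-v$ is a point of $G$. Let $b'\in M$ have base $r$. Then $[a',b']$ contains $v$ and $r$, and $v\not\perp r$ because the foot of $v$ in $E$ contains $M$. Hence $\cF$ contains all points $v+sa'+tb'+\gamma st\,r$, for some $\gamma\ne0$.

So for every row other than $M$ and $R$ there is an $E$-line whose direction is the point of that row with base $r$, and whose $\sigma$-value lies in $\sigma(v_1)+\K^\times r$. As $\sigma(\cF)$ is not contained in a line, there are two independent choices of $r$. This contradicts Step 1.

\textbf{Step 3.} \emph{Let $\cF^\circ$ be the union of the non-degenerate hyperbolas. Given finitely many affine lines of $R$, some $v\in\cF^\circ$ has both $\sigma(v)$ and $\tau(v)$ outside them.}
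Put $c(s)=v_0+sa+\kappa b/s$. By hypothesis $\Delta(u-c(s))$ is not identically zero. So for almost all $s$ there is a hyperbola $C_s$ through $u$ and $c(s)$. The bases of its asymptotes $a_s$ are pairwise different.

If $\kappa\ne0$, the same holds for the asymptotes $b_s$. By (a) and Step 2, almost all $C_s$ are then non-degenerate. The lines $\sigma(C_s)$ are pairwise distinct, as are the lines $\tau(C_s)$, and the assertion follows.

If $\kappa=0$, then $c(s)\perp a$, so $c(s)\not\perp a_s$. Again almost all $C_s$ are non-degenerate. Fix one with $s\ne0$. The point $v_0+b$ has images off $\sigma(C_s)$ and $\tau(C_s)$, and $\Delta(v_0+b-c(s))\neq0$. So the previous argument applies to $C_s$ and $v_0+b$.

\textbf{Step 4.} \emph{There are no $E$-lines and, by symmetry, no $D$-lines.}
Let $v+\K b'$ be an $E$-line. Choose $u'\in\cF$ such that neither $r=\sigma(u'-v)$ nor $\tau(u'-v)$ lies in $\K\tau(b')$. For almost all $t$ write $u'-v-tb'=a_t+b_t$ as in \eqref{cover}. The bases of the $b_t$ differ from each other and from that of $b'$. By Step 2, the hyperbola $C_t$ through $u'$ and $v+tb'$ is non-degenerate for almost all $t$. We may assume this for $t=0,1$.

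The conics $C_0$ and $C_1$ lift the same line of $\PP(V/E)$. Lemma~\ref{scroll} gives lines of $\cF$ with direction $e(s)$ over almost all values $\sigma(v)+sr$. Among the differences in that lemma are $b'$ and $a_0-a_1\in\K r$.

If $a_0=a_1$, then $b'$, $b_0$, $b_1$ and all $e(s)$ lie on one row. By Step 1, $e(s)\in\K b'$. Then $b'$ is collinear with almost all points of $C_0$, hence with $a_0$, which is impossible. So $a_0\neq a_1$, and $e$ is a non-degenerate conic of $G'$ through $r$. It meets each row once. A second choice of $u'$, with $r$ replaced by an independent vector, gives a different conic. A general row now contradicts Step 1.

\medskip
From now on all hyperbolas are non-degenerate, and by (b) the values $\sigma(v)$ and $\tau(v)$ determine each other on $\cF$. Let $C,C'$ be hyperbolas through a common point with $\sigma(C)\ne\sigma(C')$, and hence $\tau(C)\ne\tau(C')$. Such pairs exist by the proof of Step 3. Take the common point as origin. We can parametrize so that $(\sigma,\tau)$ equals $(sx_1,\,sy_1/(1+s))$ at $C(s)$ and $(tx_2,\,ty_2/(1+t))$ at $C'(t)$. Define a projective transformation $\theta$ by
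\[\theta(sx_1+tx_2)=(sy_1+ty_2)/\ell,\qquad \ell=1+s+t.\]
The function $\Delta(C(s)-C'(t))$ is not identically zero, as $t=0$ shows. Where it is non-zero, let $T(s,t)$ be the hyperbola through $C(s)$ and $C'(t)$.

\textbf{Step 5.} \emph{We have $\tau=\theta\circ\sigma$ on a general $T(s,t)$, and $x_2-x_1$ is proportional to $y_2-y_1$.}
For each $T=T(s,t)$, the map $\theta$ takes the line $\sigma(T)$ to the line $\tau(T)$. Fix two general such hyperbolas $T_1,T_2$. Suppose that $\sigma(T)$ meets $\sigma(T_1)$ and $\sigma(T_2)$ in two distinct points, which are off $\sigma(C)\cup\sigma(C')$ and are not poles of $T_1,T_2$. One of them, say $x\in\sigma(T_1)$, is not the pole of $T$. The points of $T$ and $T_1$ over $x$ have the same $\tau$-value. It lies on $\tau(T)\cap\tau(T_1)$, so it equals $\theta(x)$. On $T$ the value of $\tau$ is a projective function of that of $\sigma$. This function agrees with $\theta$ at three points, hence everywhere.

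If $x_2-x_1$ and $y_2-y_1$ were independent, this would also apply to $T(s,s)$ for almost all $s$. But $\theta$ is affine on $\sigma(T(s,s))$, whereas $\tau$ is not an affine function of $\sigma$ on a hyperbola.

\textbf{Step 6.} \emph{Some point of $\cF^\circ$ lies on an $R$-line.}
Otherwise each $v\in\cF^\circ$ is determined by $\sigma(v)$. On $C$, on $C'$ and on a general $T$, the pole lies on $\ell=0$. So on each of them $\ell v$ is a polynomial of degree at most $2$ in $\sigma(v)$. There is a polynomial $\Phi(s,t)$ of degree at most $2$ agreeing with $\ell v$ on the triangle formed by $C$, $C'$ and one general $T$. It agrees with $\ell v$ at three points of any other general $T$, hence on all of it. By Lemma~\ref{curve}, $\Phi/\ell\in\cF$ wherever $\ell\ne0$.

Take a general point $x=sx_1+tx_2$ with $\ell=0$, and put $r=sy_1+ty_2$. By Step 5, $r$ is not parallel to the line $\ell=0$. Along the line $x+\lambda r$ we have $\Phi/\ell=v_1+\lambda a'+b'/\lambda$. By Lemma~\ref{curve} and the formula for $\theta$, the vectors $a'\in G$ and $b'\in G'$ are points with base $r$. By (c) and Step 4, every point of this curve lies on an $R$-line. The curve meets $C$ or $C'$, which is a contradiction.

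\textbf{Step 7.} Let $v\in\cF^\circ$ lie on an $R$-line with direction $r$. We claim:
\begin{equation}\label{dagger}
\text{if } u'\in\cF \text{ and } \sigma(u'-v)\notin\K r, \text{ then } \Delta(u'-v)\neq0 .
\end{equation}
Otherwise (c) applies to $u'$ and a suitable point $v+\lambda r$. By Step 4, $v$ is then collinear with $\sigma(u'-v)$, and so with all of $R$. Let $a',b'$ be the asymptotes of a hyperbola through $v$. The base of $a'$ lies in $[v,a']=[a',b']$ and is not collinear with $b'$. This forces $[a',b']=E$, which is absurd.

By Step 3 and \eqref{dagger}, choose $u'\in\cF$ such that $r$, $\sigma(u'-v)$ and $\tau(u'-v)$ are pairwise independent. Write $u'-v=a'+b'$ and $r=r_1+r_2$, with $r_1\in\K\sigma(a')$ and $r_2\in\K\tau(b')$. The hyperbola $C$ through $v$ and $u'$ consists of the points $v+sa'+g(s)b'$, where $g$ is a non-affine M\"obius map with $g(1)=1$. As $\sigma$ determines $\tau$, the hyperbola through $v+r$ and $u'$ consists of the points $v+r+s(a'-r_1)+g(s)(b'-r_2)$. So almost every point of $C$ lies on an $R$-line, with non-constant direction $(1-s)r_1+(1-g(s))r_2$.

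Take a second hyperbola $C'$ through $v$ in the same way. By Step 5, almost every point of $C$ differs from a point of $C'$ by a vector with $\Delta=0$ whose $\sigma$-value is a non-zero multiple of one fixed vector. This contradicts \eqref{dagger}.
\end{proof}

\begin{cor}\label{two}
Suppose that $\cF$ contains hyperbolas $c,c'$ whose asymptotes $a,b$ and $a',b'$ have four different bases, and that $a\not\perp a'$. Then some branch of $G$ has a partner in $G'$.
\end{cor}
\begin{proof}
If one hyperbola is non-degenerate, apply Proposition~\ref{key} to a general point of it and the other hyperbola. Otherwise the centres $v_0,v_0'$ are points. By Lemma~\ref{basic}(iv) and $a\not\perp a'$, we have $v_0'-v_0\notin R$. Up to symmetry, $\sigma(v_0'-v_0)\notin\K\sigma(a)$. Now use $c$ and a general point $v_0'+tb'$.
\end{proof}

\subsection{Non-existence of simple points}
\begin{prop}\label{simple}
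Suppose that $\dim V\le3d+3$, or that any two symps meet. Then no point is simple for a symp with lines.
\end{prop}
\begin{proof}
Let $p$ be simple for $D$, with foot $z$. Let $R$ be a singular line of $D$ through $z$, and let $E$ be the symp containing $R$ and $p$. Then $D\cap E=R$, since $p$ is collinear with a line of every singular plane of $E$. The branch $zp$ has no partner, so Lemma~\ref{hyper} applies.

Choose general points $a,a'\in D\setminus D_0$ and $b,b'\in E\setminus E_0$. They have four different bases, and $a\not\perp a'$ and $b\not\perp b'$. Let $G=\<R,a,a'\>$ and $G'=\<R,b,b'\>$. Let $a_*$ and $b_*$ be the unique branches of these grids in $D_0$ and $E_0$. If $d\ge3$, then $a_*$ and $b_*$ are not partners, because $b'$ is general.

Put $B=[a,b]$. As $b$ is simple for $D$ and its base is not collinear with $a$, we have $B\cap D=\<a\>$. Likewise $B\cap E=\<b\>$. By \eqref{cover} and Lemma~\ref{basic}(i), a general vector of $B\cap(D+E)$ lies in $(B\cap D)+(B\cap E)$. Hence $B\cap(D+E)=\<a,b\>$. Let $W$ be the orthogonal complement of $\<a,b\>$ in $B$, define $W'$ similarly in $B'=[a',b']$, and put
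\[U=\{(w,w')\in W\times W' : w'-w\in D+E\}.\]
Write $w'-w=\alpha+\beta$, so that $\alpha\in D/R$ and $\beta\in E/R$ are linear functions on $U$. Scale the forms so that $f(a,b)=f(a',b')=1$. A non-zero element of $U$ gives the subsets
\[c=\{w+sa+tb:st=-q(w)\},\qquad c'=\{w'+sa'+tb':st=-q(w')\}\]
of $X$. If $\dim V\le3d+3$, then $\dim U\ge d-1$. If $B$ meets $B'$, then some non-zero element of $U$ has $w'-w\in G+G'$.

\textbf{Case 1: $d=2$.} Here $G=D$ and $G'=E$. By Corollary~\ref{two}, some branch of $D$ has a partner in $E$. The same argument gives partners for any two symps meeting in a line.

Let $R_1,R_2$ be the lines of $D$ through $z$, and let $R_3=zp$. For $\{i,j,k\}=\{1,2,3\}$, let $E_k$ be the symp containing $R_i$ and $R_j$. Then $E_i\cap E_j=R_k$. Choose partners in $E_i$ and $E_j$, with base $r_k\in R_k$. We have $r_k\ne z$, since $\<R_i,R_j\>$ is not singular. The two chosen branches in $E_i$ belong to opposite reguli, so they meet in a point $x_i$ outside $R_j\cup R_k$. Thus $x_1,x_2,x_3$ are distinct, and $r_k,x_i,x_j$ are pairwise collinear.

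No symp has planes, so two points collinear with the same singular line are collinear. The line $x_2x_3$ gives $r_1\perp x_1$. The line $x_1x_3$ then gives $r_1\perp r_2$, a contradiction.

\textbf{Case 2: $d\ge3$.} If $B$ meets $B'$, Corollary~\ref{two} makes $a_*$ and $b_*$ partners. So we may assume that $\dim U\ge d-1\geq2$. Let $\pi_a$ and $\pi_{a'}$ be the projections of $D/R$ onto $D_0/R$ along $a$ and $a'$. Let $\pi_b$ be the projection of $E/R$ onto $E_0/R$ along $b$.

\emph{We claim that, if $q(w')\ne0$, then $\pi_a(\alpha)$ is non-zero and its branch is the partner of $b_*$.} For almost every point $w'+sa'+tb'$ of $c'$, Proposition~\ref{key} applies to this point, to $c$, and to the grids $\<R,a,\alpha+sa'\>$ and $\<R,b,\beta+tb'\>$. Hence the branches of
\[\alpha_s=\pi_a(\alpha)+s\pi_a(a')\quad\text{and}\quad\beta_s=s\pi_b(\beta)-q(w')\pi_b(b')\]
are partners for almost all $s$. If $\pi_a(\alpha)=0$, uniqueness of partners makes all $\beta_s$ proportional. Then $a_*$ and $b_*$ would be partners, so $\pi_a(\alpha)\neq0$.

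Lift $\alpha_s$ and $\beta_s$ to vectors of $D$ and $E$ of degree at most $1$ in $s$. Choose $r\in R$ different from the bases of $a_*$ and $b_*$. For almost all $s$ the vectors
\[\hat a(s)=f(\alpha_s,r)\alpha_s-q(\alpha_s)r,\qquad \hat b(s)=f(\beta_s,r)\beta_s-q(\beta_s)r\]
are points of the two branches. Divide $\hat a$ by a power of $s$ so that $\hat a(0)\neq0$. Lemma~\ref{curve}, applied to $\hat a+\hat b$, gives $\hat a(0)\perp\hat b(0)$. Now $\hat b(0)$ lies on $b_*$ and is not collinear with $r$, while $\hat a(0)\in\<\alpha_0,r\>$. The claim follows.

Symmetrically, if $q(w)\ne0$, then $\pi_{a'}(\alpha)$ is non-zero and its branch is the partner of $b_*$. Neither $q(w)$ nor $q(w')$ vanishes identically on $U$, because $d-1>d/2$. So the partner of $b_*$ defines a $1$-dimensional subspace $P$ of $D/R$, which by linearity contains $\pi_a(\alpha)$ and $\pi_{a'}(\alpha)$ for every element of $U$. Their difference also lies in $(G\cap D_0)/R\ne P$, so it is zero. Hence $\alpha\in P$.

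As $\dim U\ge2$, some non-zero element of $U$ has $\alpha=0$. By the claim and its symmetric version, $q(w)=q(w')=0$. So $w$ and $w'$ are points with $w'-w\in E$. Their common foot in $E$ contains $b$ and $b'$, contradicting $b\not\perp b'$.
\end{proof}

A \emph{component} is a connected component of the collinearity graph of $X$.

\begin{cor}\label{comp}
Under the same hypotheses, a symp without lines has at most one point in each component.
\end{cor}
\begin{proof}
Let $a\perp r\perp z\perp p$ with $a\not\perp z$. Then $p$ is collinear with a line of $[a,z]$, and that line has a point collinear with $a$. So components have diameter at most $2$. Now apply Lemma~\ref{basic}(ii).
\end{proof}

\section{Symps meeting in a point}\label{point}
In this section $(X,\Xi)$ is a pre-Mazzocca--Melone set with $\dim V\le3d+3$. A symp $B$ with a marked point $x$ defines a flag $(x,T_x(B),B)$. We give sets of marked symps the topology induced by the Zariski topology of the flag variety. This topology is Noetherian, so \emph{every infinite set of marked symps has an infinite irreducible subset}.

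\begin{lemma}\label{clopen}
Let $C$ be a symp for which no point is simple. Let $B$ and $F$ be symps meeting $C$ only in the points $x$ and $y$, respectively. Suppose that $x\not\perp y$, or that $x\ne y$ and $F$ has no lines.
\begin{itemize}
\item[\rm(i)] If $B$ meets $F$, then $B\cap F$ is a single point and $V=B+C+F$ has dimension $3d+3$.
\item[\rm(ii)] Let $(B,x)$ range over an irreducible set of such marked symps. If one member meets $F$, then all do.
\end{itemize}
\end{lemma}
\begin{proof}
Let $S_B\supset H_B$ be the images of $B\supset T_x(B)$ in $V/C$, and define $S_F\supset H_F$ similarly. The points of $B$ not collinear with $x$ are far from $C$ by Lemma~\ref{basic}(v). They project onto $S_B\setminus H_B$. The same holds for $F$. So every vector of $S_B\cap S_F$ outside $H_B\cup H_F$ comes from a point of $B\cap F$.

A point of $B\cap F$ collinear with one of $x,y$ is not far from $C$, so it is collinear with both. The hypotheses exclude this. In particular $B\cap F$ contains no line.

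Now $\dim S_B=\dim S_F=d+1$ and $\dim V/C\le2d+1$, so $S_B\cap S_F\neq0$. It follows that $B$ meets $F$ if and only if $H_B\cap S_F=S_B\cap H_F=0$. This gives (i). Meeting $F$ is a closed condition on $B$, and the equivalent condition just found is open. This gives (ii).
\end{proof}

\begin{prop}\label{mixed}
If one symp has lines, then all symps have lines.
\end{prop}
\begin{proof}
Let $H$ be a symp with lines, let $Z$ be the component containing its points, and suppose that some symp has no lines. By Corollary~\ref{comp} there is a point $z\notin Z$. A symp joining points of different components has no lines.

Consider the symps $[z,y]$, marked at $y$, with $y$ on a non-degenerate conic of $H$. Choose two members $B=[z,x]$ and $B_1=[z,x_1]$ of an irreducible subset. Let $L$ be a line of $H$ through $x_1$, and let $c$ be a conic of $B_1$ through $z$ and $x_1$. For $z'\in c\setminus\{z,x_1\}$ and $y\in L\setminus\{x_1\}$, the symp $[z',y]$ meets $B_1$. By Lemma~\ref{clopen}(ii) with $C=H$, it meets $B$ in a point $b(z',y)$.

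Let $\Gamma(z',y)$ be the conic through $z'$, $y$ and $b(z',y)$. By Lemma~\ref{basic}(iv), $z'\notin B+L$. So $c$ and $L$ project to two lines spanning a plane of $\PP(V/B)$, and the conics $\Gamma(z',y)$ lift lines of this plane.

We claim that such a conic $\Gamma$ has at most one point outside $B$ that is not far from $B$. Suppose that $v_1,v_2$ are two, with feet $r_1,r_2$, and let $b$ be the point $\Gamma\cap B$. By Corollary~\ref{comp}, $r_1,r_2,b$ are distinct. Scale so that $u=v_1+v_2+b$ lies on $\Gamma$, and take a fourth point $b'=b-s_1r_1-s_2r_2$ on the conic of $B$ through $b,r_1,r_2$. Then
\[u=(v_1+s_1r_1)+(v_2+s_2r_2)+b'.\]
By Lemma~\ref{basic}(i), these four points lie on a second conic lifting the same line. Lemma~\ref{scroll} puts almost all points of $\Gamma$ in one component, contradicting Corollary~\ref{comp}. This proves the claim.

Fix distinct $z_1,z_2\in c\setminus\{z,x_1\}$ and two conics of the form $\Gamma(z_2,y)$. Each $\Gamma(z_1,y)$ has only one pole. By the claim, one of the two fixed conics, say $\Gamma$, meets infinitely many $\Gamma(z_1,y)$ in points other than $z_1$ and $y$. These conics lie in $\Sigma=\<z_1,L,\Gamma\>$, and $\dim\Sigma\le5$. So $\Sigma$ contains three distinct points $b(z_1,y)$, and they are independent. Hence $\Sigma=L\oplus(\Sigma\cap B)$, contradicting $z_1\notin B+L$.
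\end{proof}

If no symp has lines, then by (MM1) there are no singular lines. So from now on no point is simple for any symp. If $u$ is far from $D$ and $y,y'\in D$ are non-collinear, then $[u,y]$ and $[u,y']$ meet $D$ only in $y$ and $y'$. Lemma~\ref{clopen}(i) gives
\begin{equation}\label{triangle}
[u,y]\cap[u,y']=\<u\>,\qquad V=D+[u,y]+[u,y'],\qquad \dim V=3d+3 .
\end{equation}

\begin{prop}\label{single}
If two symps meet in exactly one point, then {\rm(MM3)} holds.
\end{prop}
\begin{proof}
Call a point \emph{good} if it lies in a symp that meets another symp in exactly one point. Let $x$ be good. We show that $\dim T_x\le2d$ and that every point is good.

\textbf{Step 1.} There are a symp $B_0\ni x$ and a point far from $B_0$. Join that point to a point of $B_0$ not collinear with $x$. This gives a symp from which $x$ is far. By \eqref{triangle}, there are infinitely many symps through $x$ that pairwise meet only in $x$. Mark them at $x$, and choose two members $B,B_1$ of an irreducible subset.

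Let $z$ be far from both $B$ and $B_1$, and let $b\in B_1$ with $b\not\perp x$. By \eqref{triangle}, $[z,b]$ meets $C=[x,z]$ only in $z$. Apply Lemma~\ref{clopen}(ii) to the open subset of members meeting $C$ only in $x$. It shows that $[z,b]$ meets $B$, necessarily in a single point $b'$. The conic through $z,b,b'$ lifts a line of $\PP(V/B)$. Its points other than $b,b'$ are far from both $B$ and $B_1$.

\textbf{Step 2.} Choose $u\in B_1$ and $y\in B$, both non-collinear with $x$. Let $W$ be the orthogonal complement of $\<u,x\>$ in $B_1$, and $W'$ that of $\<u,y\>$ in $[u,y]$. Denote the forms of these two symps by $q$ and $q'$, scaled so that $f(u,x)=f(u,y)=1$. By \eqref{triangle},
\[V=\K u\oplus\cH,\qquad \cH=W\oplus W'\oplus B.\]
Fix non-singular vectors $h\in W$ and $h'\in W'$. In $\PP(V/B)$ consider the plane $\pi=\<u,h,h'\>$ and its line $\lambda=\<u,h\>$. Let $Y$ be the set of points of $\pi\setminus\lambda$ that are images of points far from both $B$ and $B_1$. It contains $u+h'$. Put $M=\pi\setminus(\lambda\cup Y)$.

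By Step 1, a line that meets $Y$ and misses $h$ has a lift through any prescribed one of its points in $Y$. Two such lifts share infinitely many points, so they coincide. Hence the line contains exactly one point of $M$, its pole.

Suppose that two points of $M$ span a line $m$ missing $h$. Then $m\setminus\lambda\subseteq M$. Take $p\in Y$ and put $r=m\cap\lambda$. Considering the lines through $p$, we see that $Y$ contains all points outside $m\cup\lambda\cup ph\cup pr$. The line $pr$ contains a point of $M$ off $m$. A general line through that point meets $Y$ and has two points in $M$, a contradiction.

So $M$ lies on one line through $h$. As $h'$ is the pole of $\<u,h'\>$, this line is $\<h,h'\>$. Thus each $u+sh+th'$ is the image of a unique vector of $X$. This vector is a polynomial of degree at most $2$ along every affine line not parallel to $h$. As $\K$ is infinite, it is a polynomial of degree at most $2$ in $(s,t)$, namely
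\[u+sh+th'-s^2q(h)x-t^2q'(h')y+st\,\mu(h,h'),\qquad \mu(h,h')\in B.\]

\textbf{Step 3.} Put $t=1$ and $z=u+h'-q'(h')y$. By Lemma~\ref{curve}, $h+\mu(h,h')$ lies in the orthogonal complement of $\<x,z\>$ in $[x,z]$, and this complement embeds in $V/B$. Hence $\mu(\cdot,h')$ is the restriction of a linear map. The same holds for $\mu(h,\cdot)$, so $\mu$ extends to a bilinear map. For arbitrary $v=h+h'\in W\oplus W'$ put
\[\psi(v)=-q(h)x-q'(h')y+\mu(h,h'),\qquad \varphi(v)=u+v+\psi(v).\]
For general $v$, the vector $\varphi(v)$ is a point far from $B$. Now let $v$ be arbitrary and $v_1$ general. By Lemma~\ref{curve}, the curve $\varphi(v+tv_1)$ is a non-degenerate conic in a symp meeting $B$ only in $\psi(v_1)$. So every $\varphi(v)$ is a point far from $B$, and these are all the points of $X$ outside $\cH$. Moreover $q_B\circ\psi=0$, which gives $f_B(x,\mu(h,h'))=0$.

For non-singular $h\in W$, the symp $[x,\varphi(v)]$ contains the conic $\varphi(v+th)$. The tangents of these conics at $x$ span its tangent space. Therefore
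\begin{equation}\label{tangent}
T_x([x,\varphi(v)])\subseteq T_x(B)\oplus W .
\end{equation}

\textbf{Step 4.} Let $m$ be any point, and let $F$ be a symp through $m$ and $u$. A general point of $F$ is some $\varphi(v)$ not collinear with $u$. Then $F$ contains the conic $u+tv+t^2\psi(v)$. So $F$ meets $B$, in a single point $y_1$ because $u$ is far from $B$. In particular $m$ is good. The tangents of these conics at $y_1$ lie in $\cH$ and span $T_{y_1}(F)$. Hence $F\cap\cH=T_{y_1}(F)$.

If symps have no lines, it follows that every point outside $B$ is outside $\cH$. Then \eqref{tangent} covers all symps through $x$ other than $B$.

If symps have lines, $T_x$ is spanned by the points $m\perp x$. If such an $m$ is not in $B$, then $F$ has a point collinear with $m$ but not with $y_1$. This point is some $\varphi(v)$, and $m\in T_x([x,\varphi(v)])$.

In both cases $T_x\subseteq T_x(B)\oplus W$, which has projective dimension $2d$.
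\end{proof}

\section{The remaining case and the proof of Main Result 1}\label{rest}
\subsection{No two symps meet in exactly one point}
Suppose that all symps have lines and $d\ge3$. The \emph{residue} at $x$ has as points the singular lines through $x$, and as symps the spaces $T_x(D)/x$. By Lemma~\ref{basic}, it satisfies (MM1$'$) and (MM2) with $d-2$ in place of $d$. Parapolar spaces in which symps never meet in exactly one point are studied in \cite{Lie}. In our setting Proposition~\ref{simple} gives a short argument.

\begin{lemma}\label{maximal}
Assume {\rm(MM1$'$)} and {\rm(MM2)}. Suppose that all symps have lines, and that the foot of every point in every symp not containing it includes a line. Then all symps have the same Witt index, and every foot is a maximal singular subspace of its symp.
\end{lemma}
\begin{proof}
We use induction on $d$. There is nothing to prove if all Witt indices are $2$, so let $x$ lie in a symp with planes. By Lemma~\ref{basic}(v), any two symps of the residue at $x$ meet. Each point of the residue is collinear with a point of each of its symps, and one of these symps has lines. So the residue is connected. By Corollary~\ref{comp} and Proposition~\ref{simple}, it satisfies the hypotheses of the lemma.

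Hence the symps through $x$ have the same Witt index, and the feet containing $x$ are maximal. Every point lies in a symp through $x$, so the same applies at every point.
\end{proof}

\begin{prop}\label{nosingle}
Let $(X,\Xi)$ be a pre-Mazzocca--Melone set with $N\le3d+2$ in which no two symps meet in exactly one point. Then {\rm(MM3)} holds.
\end{prop}
\begin{proof}
Every point lies in two symps, so all symps have lines. There are no far points, and there are no simple points by Proposition~\ref{simple}. So Lemma~\ref{maximal} applies.

By Lemma~\ref{basic}, $X$ with its singular lines is a strong parapolar space of diameter $2$. Let $x$ be collinear with no point of a singular line $yy'$. The foot $S$ of $y'$ in $[x,y]$ is maximal. The points of $S$ collinear with $x$, together with $x$, span a maximal singular subspace of both $[x,y]$ and $[x,y']$. So Theorem~\ref{imbrex} applies.

Suppose that the Witt index is at least $3$. Both $\mathsf E_{6,1}$ and the line Grassmannians of spaces of dimension at least $5$ have symps meeting in one point. So the geometry is the line Grassmannian of a $4$-space, with $d=4$, or $\mathsf D_{5,5}$, with $d=6$. In the first case each residue is the product of a line and a plane, which is generated by two planes. In the second it is the line Grassmannian of a $4$-space, which is generated by a symp and a singular $3$-space. Hence $\dim T_x\le6$ and $\dim T_x\le10$, respectively.

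Suppose that the Witt index is $2$. Then $d=2$, and each point $x$ lies in exactly two maximal singular subspaces $\Pi$ and $\Pi'$. One of them, say $\Pi'$, is a line, as otherwise two symps would meet only in $x$. Through another point of $\Pi'$ passes a maximal singular subspace disjoint from $\Pi$, and collinearity is an isomorphism between the two. As $N\le8$, the projective dimension of $\Pi$ is at most $3$. Hence $\dim T_x\le4$.
\end{proof}

\subsection{Conclusion}\label{end}
\begin{proof}[Proof of Main Result 1]
For infinite $\K$, combine Propositions~\ref{single} and~\ref{nosingle} with Theorem~\ref{known}. For fixed $d$ and $N$, being a pre-Mazzocca--Melone set that violates (MM3) is a first-order property of the field with predicates for $X$ and $\Xi$. If there were counterexamples over arbitrarily large finite fields, an ultraproduct would give one over an infinite field. So $n(d)$ exists.
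\end{proof}

\begin{proof}[Proof of the Main Corollary]
In a residue, every point lies in a symp and all symps have lines. By Lemma~\ref{basic}(ii) and (iii), every singular line then lies in a symp. So each residue is a pre-Mazzocca--Melone set of type $d-2$ in dimension at most $3(d-2)+2$, and Main Result 1 applies to it. The residues $\cS_{1,2}$, $\cS_{1,3}$, $\cG_{4,1}$ and $\cD_{5,5}$ give $\dim T_x\le2d$. By Theorem~\ref{known}, it suffices to exclude $\cS_{2,2}$, $\cG_{5,1}$ and $\cE_{6,1}$.

Suppose that the residue at $z$ is one of these three. It has a point far from a symp, so some point $p$ of $X$ is simple for a symp $D$, with foot $z$. For $x\in D$ not collinear with $z$, the symp $[x,p]$ meets $D$ only in $x$. So the residue at $x$ has two disjoint symps. Since $d\in\{4,6,10\}$, that residue is $\cS_{1,3}$ and $d=4$.

Let $y$ be collinear with both $x$ and $z$. The line $xy$ lies in a singular $4$-space, so the residue at $y$ is also $\cS_{1,3}$. Then $yz$ lies in a singular $4$-space, which is impossible when the residue at $z$ is $\cS_{2,2}$.
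\end{proof}

\section{A free construction}\label{free}
We prove Main Result 2 by adding quadrics in general position, in the spirit of Hall's free planes \cite{Hall}. Let $k$ be the Witt index of $Q$.

A \emph{partial set} consists of a point set $X$ and two families $\Xi,\Theta$ of subspaces, subject to the following conditions.
\begin{itemize}
\item Each member of $\Xi$ meets $X$ in a copy of $Q$ spanning it. Each member of $\Theta$ meets $X$ in the union of two of its hyperplanes.
\item $X$ is the union of these copies of $Q$ and a fixed basis of $\PP(V)$. We call the copies and the basis points the \emph{pieces}. Every singular subspace lies in a piece.
\item (MM1) and (MM2) hold for the family $\Xi\cup\Theta$.
\end{itemize}
The basis with its joining lines is a partial set. Parts (i)--(iv) of Lemma~\ref{basic} hold for $\Xi\cup\Theta$, since their proofs do not use non-degeneracy.

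\begin{lemma}\label{extend}
Suppose that $|\Xi|<|\K|$, and let $\theta\in\Theta$. Then one can add a copy of $Q$ to $X$ so as to obtain a partial set in which $\theta$ is replaced by a member of $\Xi$ containing it and all other members are kept.
\end{lemma}
\begin{proof}
Let $V_0$ be the space of $Q$. The two hyperplanes in $X\cap\theta$ have dimension at most $k$. So we can identify $\theta$ with a subspace of $V_0$ such that $Q\cap\theta=X\cap\theta$. The linear maps $g:V_0\to V$ fixing $\theta$ pointwise form an affine space. We require, for all $z\in V_0\setminus\theta$:
\begin{itemize}
\item[(G1)] $g(z)$ is not in the span of two points of $X$;
\item[(G2)] if $z\in Q$, then $g(z)$ is not in the span of three points of $X$.
\end{itemize}
For fixed $z$, the map $g\mapsto g(z)$ is affine and surjective. Over the algebraic closure, the sums of vectors from $j$ given pieces form a cone of dimension at most $j(d+1)$. So, for given pieces, the maps violating (G1) have codimension at least $N+1-2(d+1)-(d+1)>0$. Those violating (G2) have codimension at least $N+1-3(d+1)-d>0$. An affine space over $\K$ is not covered by fewer than $|\K|$ hypersurfaces, as one sees by choosing the coordinates one at a time. Hence a suitable $g$ exists, and it is injective by (G1).

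Put $\xi=g(V_0)$, $Q'=g(Q)$ and $X'=X\cup Q'$. Every vector of an old member is in the span of two points of $X$. By (G1), $X'\cap\xi=Q'$, and $\xi$ meets each old member inside $\theta$.

For $u\in Q'\setminus\theta$ and $v\in X\setminus\theta$, let $S$ be the subspace of the foot of $v$ in $\theta$ that is orthogonal to $u$ in $\xi$. Add $\<u,v,S\>$ to $\Theta$. Its hyperplanes $\<u,S\>$ and $\<v,S\>$ lie in $X'$. Any other vector of it is the sum of a pair of the same kind as $(u,v)$, defining the same subspace. So it suffices to consider $u+v$.

By (G2), $u+v$ lies neither in $X$ nor in an old member. By (G1), it does not lie in $\xi$. Suppose that $u+v=u'+v'$ for another such pair. Then $s=v-v'=u'-u$ lies in $\theta$ by (G1). It lies in the foot of $v$ by Lemma~\ref{basic}(iv), and it is orthogonal to $u$ since $u+s\in Q'$. So $s\in S$, and the two pairs define the same subspace.

Thus (MM1) and (MM2) hold. No such $u$ and $v$ are collinear, so every singular subspace of $X'$ lies in $X$ or in $Q'$.
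\end{proof}

\begin{proof}[Proof of Main Result 2]
List the pairs of points of $\PP(V)$ in a sequence indexed by the cardinal $|\K|$, so that every pair occurs cofinally often. Start from the basis. At each step, if the listed pair lies in $X$ but in no member of $\Xi$, apply Lemma~\ref{extend} to the member of $\Theta$ containing it. At limit steps take unions, discarding the members of $\Theta$ that have been replaced. Non-collinear points stay non-collinear, so this is again a partial set. Before each step fewer than $|\K|$ quadrics have been added. In the end every pair of points of $X$ lies in a member of $\Xi$, and $(X,\Xi)$ is the required set.
\end{proof}

\end{document}
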